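\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\mex}{\mathrm{mex}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Universality and undecidability for Tur\'an densities of bicolored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with red and blue edges, and let $\mex(H)$ be the largest density that a red graph and a blue graph on a common vertex set can both have without containing $H$. Diwan and Mubayi asked for an Erd\H{o}s--Stone--Simonovits theorem for this parameter. We show that no exact formula of that kind exists. There is a constant $c<1$ such that every real number in $(c,1)$ computable in subexponential time equals $\mex(H)$ for a single graph $H$. In particular, $\mex(H)$ can be transcendental. Moreover, it is undecidable whether $\mex(H)$ equals a fixed rational number in this interval. We prove the corresponding statements for the $\ep$-balanced Tur\'an densities of finite families, introduced by M\"uyesser and Tait.
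\end{abstract}

\section{Introduction}
The Erd\H{o}s--Stone--Simonovits theorem \cite{ESi,ESt} states that the Tur\'an density of a graph $H$ is $1-1/(\chi(H)-1)$. Thus this density is rational, it can be found from $H$ by a finite computation, and it is attained by the blow-ups of one finite graph. We ask how much of this survives when the edges have two colors. A \emph{bicolored graph} is a simple graph in which each edge is red or blue.

Two versions of the problem have been studied. The first is due to Diwan and Mubayi \cite{DM}. A pair $(R,B)$ of graphs on the same $n$ vertices, possibly sharing edges, \emph{contains} a bicolored graph $H$ if some injection sends the red edges of $H$ into $R$ and the blue edges into $B$. Let $\mex(n,H)$ be the maximum of $\min\{e(R),e(B)\}$ over pairs not containing $H$, and let $\mex(H)=\lim_{n}\mex(n,H)/\binom n2$. The second version, due to M\"uyesser and Tait \cite{MT}, grew out of Bollob\'as's problem on unavoidable patterns. Here the host $G$ is itself a bicolored graph, and it is \emph{$\ep$-balanced} if each color appears on at least $\ep\cdot e(G)$ edges. A family $\cF$ is \emph{color-consistent} if it is closed under exchanging the colors, and $\ex(\ep,\cF)$ is the limiting maximum density of an $\ep$-balanced graph containing no member of $\cF$.

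Diwan and Mubayi asked for an analogue of the Erd\H{o}s--Stone--Simonovits theorem. M\"uyesser and Tait proved a blow-up theorem for $\ex(\ep,\cF)$, but left open the search for a parameter that plays the role of the chromatic number, and for a method giving exact values. Lamaison, M\"uyesser and Tait \cite{LMT} later bounded $\mex(H)$ from above in terms of $\chi(H)$ and a matching parameter. Several neighboring problems do have finite answers. Extremal problems for digraphs can be solved algorithmically \cite{BES}. The weighted two-color problem of Marchant and Thomason \cite{MaT} has finite extremal structures. Tur\'an coefficients of mixed graphs are algebraic \cite{MY}, although their degree is unbounded \cite{MY,mixed}, and Tur\'an densities of vertex-colored graphs are rational \cite{CLLL}.

Our first theorem shows that $\mex(H)$ behaves very differently.

\begin{definition}
A real number is \emph{efficient} if some algorithm, given $j$, approximates it to within $2^{-j}$ in time $2^{o(j)}$.
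\end{definition}

The efficient numbers form a field that is closed under square roots of positive elements. It contains all real algebraic numbers, as well as $e$ and $\pi$.

\begin{theorem}\label{thm:universal}
There is a constant $c<1$ such that for every efficient $\alpha\in(c,1)$ there is a bicolored graph $H$ with $\mex(H)=\alpha$.
\end{theorem}

So the values of $\mex$ are dense in an interval, and they include every rational and every algebraic number in it, along with many transcendental numbers. Next we show that exact values cannot be recognized.

\begin{theorem}\label{thm:undecidable}
Fix an efficient $\alpha\in(c,1)$. There is an algorithm that turns a Turing machine $M$ into a bicolored graph $H_M$ such that $\mex(H_M)=\alpha$ if $M$ runs forever, and $\mex(H_M)>\alpha$ if $M$ halts. The chromatic number of $H_M$ is bounded in terms of $\alpha$ alone.
\end{theorem}

Each of these theorems rules out a formula expressing $\mex(H)$ as an explicit algebraic function of computable integer parameters of $H$. In this sense the question of Diwan and Mubayi has a negative answer. In the balanced setting we use a finite family, and the same family serves for every $\ep$.

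\begin{theorem}\label{thm:balanced}
For every sufficiently large efficient $\rho$ there is a finite color-consistent family $\cF$ of connected non-monochromatic bicolored graphs such that
\[
\ex(\ep,\cF)=\frac{\rho}{\rho+\ep}\qquad\text{for all }\ep\in(0,1/2].
\]
For fixed $\rho$, one can compute from a Turing machine $M$ such a family $\cF_M$ for which this equality holds if $M$ runs forever, while the left side is larger for every $\ep$ if $M$ halts.
\end{theorem}

The closest earlier results concern hypergraphs. Li and Liu \cite{LL} reduced the halting problem to questions about hypergraph Tur\'an densities, and Liu and Pikhurko \cite{LP} showed that the densities of infinite families of hypergraphs fill an interval ending at $1$. For graphs, Hatami and Norin \cite{HN} proved that linear inequalities between homomorphism densities are undecidable. In our setting only the numbers of red and blue edges are counted, so a computation has to be carried by a quadratic form. We use the spectral radius of a graph of bounded degree. Eigenvalues have entered weighted Tur\'an problems before, in \cite{RS,CMM,MY}. We approach a prescribed eigenvalue greedily, in the spirit of Shearer \cite{Sh}, and we force the digits by local rules, as Hochman and Meyerovitch \cite{HM} did for entropies of tilings. The passage to a single forbidden graph rests on the rigidity of colorings of products of cliques, an idea that goes back to Greenwell and Lov\'asz \cite{GL}.

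\subsection*{Organization}
In Section~\ref{sec:densities} we state two lemmas and deduce the three theorems from them. Section~\ref{sec:one} proves the lemma that replaces many forbidden configurations by one graph. The other lemma realizes efficient numbers as spectral radii. We prove a version of it for labeled graphs in Section~\ref{sec:labeled} and remove the labels in Section~\ref{sec:unlabeled}.

We write $A(\Gamma)$ for the adjacency matrix of $\Gamma$, $\|x\|$ for the Euclidean norm, $K_q(s)$ for the complete $q$-partite graph with parts of size $s$, and $K_k\vee\Gamma$ for the join. Graphs are finite unless stated otherwise.

\section{From spectral radii to Tur\'an densities}\label{sec:densities}

A \emph{pattern} consists of a finite set of vertices, a set of pairs called \emph{edges}, and a set of \emph{separated} pairs that includes all the edges. It \emph{occurs} in a graph $\Gamma$ if some map into $V(\Gamma)$ sends each edge to an edge and each separated pair to two distinct vertices. A graph is \emph{$\cP$-free} if no pattern from $\cP$ occurs in it. We regard a graph as a pattern in which all pairs are separated. Note that a pattern occurs in $K_q(s)$ if its edges form a $q$-colorable graph and its separated pairs form an $s$-colorable graph.

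Given $\cP$ and $\rho$, a \emph{witness} is a pair $(\Gamma,x)$, where $\Gamma$ is a graph that is $\cP$-free even after any number of isolated vertices is added, and $x$ is a nonnegative unit vector on $V(\Gamma)$ with $\|x\|_1^2\le 3\rho/2$. Its \emph{value} is $x^TA(\Gamma)x$.

\begin{lemma}\label{lem:spectral}
There is an integer $C$ such that for every efficient $\rho\ge C$ there is a finite set $\cP$ of patterns with the following properties.
\begin{enumerate}[(a)]
\item Every member of $\cP$ occurs in $K_C(\lceil C\rho\rceil)$, and $\cP$ contains a star and a clique on at most $C$ vertices.
\item Every $\cP$-free graph has spectral radius at most $\rho$.
\item There are witnesses with values arbitrarily close to $\rho$.
\end{enumerate}
For fixed $\rho$, one can compute from a Turing machine $M$ a set $\cP_M$ satisfying (a), which satisfies (b) and (c) if $M$ runs forever, and has a witness with value in $(\rho,\rho+1)$ if $M$ halts.
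\end{lemma}

Call a graph $G$ \emph{$k$-robust} if $G-T$ fails to be $\cP$-free for every set $T$ of at most $k$ vertices.

\begin{lemma}\label{lem:one}
Let $k$ be sufficiently large in terms of $C$. Let $\cP$ be a finite set of patterns that occur in $K_C(\lceil 2C\sqrt k\rceil)$, containing a star and a clique on at most $C$ vertices. From $\cP$ one can compute a bicolored graph $H$ with the following properties.
\begin{enumerate}[(i)]
\item If $\Gamma$ is $\cP$-free, then no map from $H$ to $K_k\vee\Gamma$ sends the ends of every blue edge to distinct vertices and the ends of every red edge to equal or adjacent vertices.
\item Suppose that $G$ is $k$-robust and has an induced subgraph on at least $0.999k$ vertices whose complement has maximum degree at most $2000\sqrt k$. Then some map from $H$ to $G$ sends the ends of every blue edge to distinct vertices and every red edge to an edge.
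\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:universal} and \ref{thm:undecidable}, assuming Lemmas \ref{lem:spectral} and \ref{lem:one}]
Let $\alpha$ be efficient and close to $1$. Choose an integer $k$ with $1\le \frac1{1-\alpha}-(\sqrt k+1)^2\le3$, and put
\[
z(t)=\frac{(t+1)(t+k)}{t}=(\sqrt k+1)^2+\frac{(t-\sqrt k)^2}{t}.
\]
This function increases for $t\ge\sqrt k$. Let $\lambda>\sqrt k$ solve $z(\lambda)=1/(1-\alpha)$. Then $\lambda$ is efficient and $\lambda=\sqrt k+O(k^{1/4})$. Take $\cP$ or $\cP_M$ from Lemma~\ref{lem:spectral} with $\rho=\lambda-1$, and take $H$ from Lemma~\ref{lem:one}. Property (ii) with $G=K_{k+C}$ gives $\chi(H)\le k+C$.

\emph{Lower bound.} Let $(\Gamma,x)$ be a witness with value $t-1$, where $\sqrt k<t<\lambda+1$. We show that $\mex(H)\ge1-1/z(t)$. This gives $\mex(H)\ge\alpha$ when (c) holds, and $\mex(H)>\alpha$ in the halting case.

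Let $s=(t^2-k)/(t+1)=O(k^{1/4})$, so that $\sqrt s\,\|x\|_1\le t$. Divide $n$ vertices into parts as follows, ignoring rounding. Each vertex of $K_k$ receives a part of size $n/(k+t)$, and each $v\in V(\Gamma)$ receives a part of size $\sqrt s\,x_vn/(k+t)$. The remaining vertices form parts of size one, assigned to isolated vertices that we add to $\Gamma$. Join two vertices in $B$ if their parts are different, and in $R$ if their parts are equal or adjacent in $K_k\vee\Gamma$. By (i), this pair does not contain $H$. Up to $o(1)$, the proportions of pairs missing from $B$ and from $R$ are
\[
\frac{k+s}{(k+t)^2}\qquad\text{and}\qquad\frac{t^2-s-(t-1)s}{(k+t)^2},
\]
and both equal $1/z(t)$.

\emph{Upper bound.} Assume (b), and let $(R,B)$ be a pair on $n$ vertices not containing $H$. By the multicolor regularity and embedding lemmas (see \cite[Section 3]{LMT}), we may delete $o(n^2)$ edges so that no map, injective or not, sends the red edges of $H$ into $R$ and the blue edges into $B$. Define a symmetric matrix by
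\[
W_{uv}=\begin{cases}1&\text{if $u=v$ or $uv\notin B$,}\\ 1/\lambda&\text{if $uv\in B\setminus R$,}\\ 0&\text{if $uv\in B\cap R$,}\end{cases}
\]
and let $\phi(y)=2\|y\|_1-y^TWy$ for $y\ge0$. We claim that $\phi\le k+\lambda$.

Suppose not, and take a maximizer $y$ with minimal support. If $uv\notin B$, then $\phi$ is affine in the direction $e_u-e_v$. So, as in the argument of Motzkin and Straus, the support is a clique of $B$. Let $G$ be the subgraph of $R$ induced on the support, and let $\bar A$ be the adjacency matrix of its complement. Stationarity gives $y_v+(\bar Ay)_v/\lambda=1$ for all $v\in V(G)$. Hence
\[
y_v\le1,\qquad \|y\|_1=\phi(y)>k,\qquad y^T\bar Ay\le\lambda\|y\|_1 .
\]
Select each vertex $v$ independently with probability $y_v$, and discard those with more than $1000\lambda$ selected non-neighbors. The expected number of survivors is at least $0.999\|y\|_1$. Thus $G$ has the induced subgraph required in (ii).

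The graph $G$ is also $k$-robust. Indeed, suppose that $G-T$ is $\cP$-free with $|T|\le k$, and let $y'$ be the restriction of $y$ to $G-T$. By (b),
\[
y^TWy\ge\sum_{v\in T}y_v^2+\|y'\|^2+\frac{\|y'\|_1^2-\|y'\|^2-\rho\|y'\|^2}{\lambda}=\sum_{v\in T}y_v^2+\frac{\|y'\|_1^2}{\lambda},
\]
which gives $\phi(y)\le k+\lambda$. Now (ii) maps $H$ into $(R,B)$, and this contradiction proves the claim.

Let $\delta_R$ and $\delta_B$ be the proportions of the $n^2$ ordered pairs that are missing from $R$ and $B$. Applying the claim to the constant vector with sum $k+\lambda$ gives $\delta_B+\delta_R/\lambda\ge1/(k+\lambda)$. Therefore $\max\{\delta_R,\delta_B\}\ge1/z(\lambda)=1-\alpha$.
\end{proof}

\subsection{Balanced graphs}

\begin{proof}[Proof of Theorem \ref{thm:balanced}, assuming Lemma \ref{lem:spectral}]
Take $\cP$ or $\cP_M$ from Lemma~\ref{lem:spectral}, and let $L$ be the largest order of its members. Consider all connected bicolored graphs on at most $L+C+1$ vertices that contain both a blue $K_C$ and a clique whose red edges form a graph that is not $\cP$-free. Let $\cF$ consist of these graphs and their color reversals. Edgeless graphs are $\cP$-free because a witness exists, so no member of $\cF$ is monochromatic.

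Let $(\Gamma,x)$ be a witness with value $t>\rho-1$, and put $s=\ep/(t+\ep)$. Then $\sqrt s\,\|x\|_1\le1$. Take a part of size $\sqrt s\,x_vn$ for each $v\in V(\Gamma)$, and let the remaining vertices be parts of size one. Join parts that are adjacent in $\Gamma$ in red, and all other pairs of distinct parts in blue. The red graph on any clique is $\cP$-free, and in particular there is no red $K_C$. So this graph avoids $\cF$. Its density is $1-s+o(1)$, and its red density is $ts+o(1)=\ep(1-s)+o(1)$. After deleting $o(n^2)$ edges it is $\ep$-balanced. Hence $\ex(\ep,\cF)\ge t/(t+\ep)$, which proves both lower bounds.

Now assume (b), and let $G$ be an $\ep$-balanced graph on $n$ vertices with more than $\frac{\rho}{\rho+\ep}\frac{n^2}2$ edges. Choose $U\subseteq V(G)$ to maximize
\[
2\min\{e_R(U),e_B(U)\}-\rho\,(|U|^2-2e(U)),
\]
where $e_R$ and $e_B$ count red and blue edges. The maximum is positive, as $U=V(G)$ shows. Deleting a vertex $v$ does not increase this quantity, so $\rho\,(|U|-\deg_U v)\le2\deg_U v<2|U|$. Thus any two vertices of $U$ have a common neighbor, and $U$ contains a clique on at least $\rho/2$ vertices. Since $\rho$ is large, Ramsey's theorem gives a monochromatic $K_C$, say blue.

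Let $A_R$ be the red adjacency matrix on $U$, and let $N$ be the matrix of non-adjacent pairs, with ones on the diagonal. The form $y^T(A_R-\rho N)y$ has a positive maximum on the simplex, and it is affine in the direction $e_u-e_v$ whenever $uv$ is a non-edge. So it is positive at a vector supported on a clique. The red graph on this clique has spectral radius greater than $\rho$, and some $L$ or fewer of its vertices carry an occurrence of a member of $\cP$. These vertices, the blue $K_C$ and one common neighbor span a member of $\cF$.
\end{proof}

\section{One forbidden graph}\label{sec:one}

To prove Lemma~\ref{lem:one}, we take the product of all the small graphs into which $H$ has to map. The difficulty is to show that this product does not map into $K_k\vee\Gamma$. We will see that the $k$ vertices of the clique can do no better than to remove $k$ vertices from a single factor.

\subsection{Intersecting families}
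A subset of a Cartesian product is \emph{intersecting} if any two of its members agree in some coordinate. We write $\mu$ for the uniform probability measure on a power of $[n]$. The next lemma is close to the stability theorems in \cite{ADFS,GH}, and uses their Fourier method. It is essential that the number of factors is unrestricted.

\begin{lemma}\label{lem:intersecting}
Let $n$ be sufficiently large, let $k\le1.01(n-1)$ and $m\ge2$, and let $V_1,\dots,V_m$ be finite sets containing $[n]$. Suppose that $k$ intersecting families in $V_1\times\dots\times V_m$ together cover at least $99\%$ of $[n]^m$. Then there are an index $i$, a set $T\subseteq V_i$ with $|T|\le k$, and a set $Z\subseteq[n]^{m-1}$ with $\mu(Z)\ge3/4$, such that no family contains a point whose $i$th coordinate is outside $T$ and whose other coordinates form an element of $Z$.
\end{lemma}

\begin{proof}
Put $h=n-1$. Let $S$ be the averaging operator that replaces each coordinate by a uniformly random different element of $[n]$. On the $j$th level of the Fourier decomposition it has eigenvalue $(-1/h)^j$. If every member of $X$ agrees somewhere with every member of $Y$, then $0=\langle1_X,S1_Y\rangle\ge\mu(X)\mu(Y)-\sqrt{\mu(X)\mu(Y)}/h$. So
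\begin{equation}\label{eq:cross}
\mu(X)\mu(Y)\le h^{-2}.
\end{equation}
In particular, each family covers at most $1/h$ of $[n]^m$.

Fix a family $\cA$ and an index $i$. The \emph{link} of $v\in V_i$ is the set of $z\in[n]^{m-1}$ that give a member of $\cA$ when $v$ is inserted as the $i$th coordinate. Choose a vertex with a largest link and call it the \emph{$i$-center} of $\cA$. The union of the links of all other vertices is the \emph{$i$-shadow}. Inequality \eqref{eq:cross} applies to the unions of the links over any two disjoint sets of vertices.

The $i$-shadow has measure at most $3/h$. This is clear from \eqref{eq:cross} if some link has measure at least $1/h$. Otherwise, if the shadow were larger, we could collect links until their union had measure in $[1/h,2/h]$, and the remaining links would contradict \eqref{eq:cross}. We say that $\cA$ \emph{belongs to $i$} if some link has measure at least $1/10$. In that case the $i$-shadow has measure at most $10/h^2$.

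Let $f$ be the indicator of $\cA\cap[n]^m$, with mean $a$. We claim that if $a\ge1/(3h)$, then $\cA$ belongs to some index. Let $g_i=\mathbb E[f\mid x_i]-a$, $g=\sum_i g_i$ and $w=\mathbb Eg^2$. From
\[
0=\langle f,Sf\rangle\ge a^2-w/h-a/h^3
\]
we get $w\ge a/4$. Also $w\le a\le1/h$. If $\cA$ belongs to no index, then the $g_i$ are independent, have mean zero and satisfy $|g_i|\le1/10$. So $\mathbb Eg^4\le3w^2+w/100$. H\"older's inequality gives $w=\mathbb E[fg]\le a^{3/4}(\mathbb Eg^4)^{1/4}$. Hence $1/64\le(w/a)^3\le3/h+1/100$, which is false for large $n$.

Suppose that $k_0$ of the families belong to no index. Assign each other family to an index to which it belongs, and let $k_i$ be the number assigned to $i$. The covering hypothesis gives $0.99\le(k-k_0)/h+k_0/(3h)$, so $k_0/(3h)\le0.01$. If $k_i\le0.95n$ for all $i\ge1$, then by concavity of $\log(1-t)$ the uncovered part of $[n]^m$ has measure at least
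\[
\prod_{i=1}^m\Big(1-\frac{k_i}n\Big)-\frac{10k}{h^2}-\frac{k_0}{3h}\ge0.05^{1.01/0.95}-o(1)-0.01>0.01,
\]
a contradiction. So $k_i>0.95n$ for some $i\ge1$. The $i$-shadows of all $k$ families then have total measure at most $10k/h^2+3(k-k_i)/h\le0.18+o(1)$. Take $Z$ to be the complement of their union and $T$ to be the set of $i$-centers.
\end{proof}

\subsection{The product construction}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $q=100C$, $s=2\lceil2C\sqrt k\rceil$ and $U=K_q(s)$. Let $n$ be the least multiple of $qs$ with $n\ge0.995k$, and let $L$ be the largest order of a member of $\cP$. List as $G_1,\dots,G_m$ all $k$-robust graphs on at most $k+(L+1)^{k+1}$ vertices that contain $n/(qs)$ disjoint copies of $U$. The list includes $K_{k+C}$ and $K_{k+C+1}$. In each $G_i$, identify the vertex set of these copies with $[n]$.

\emph{Step 1: every graph $G$ as in (ii) contains some $G_i$.} Consider any $N\ge\gamma k$ vertices of the given induced subgraph, where $\gamma>0$ is a constant. A fixed one of them is adjacent to all of a random $s$-subset with probability at least
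\[
\Big(1-\frac{2000\sqrt k+1}{N-s}\Big)^{s}\ge\gamma',
\]
where $\gamma'>0$ depends only on $\gamma$ and $C$. So some $s$-subset has at least $\gamma'N$ common neighbors. Repeating this $q$ times shows that any $k/1000$ of the vertices contain $U$. We can therefore find the disjoint copies of $U$ greedily.

Next, every $k$-robust graph has a $k$-robust subgraph on at most $(L+1)^{k+1}$ vertices. To see this by induction on $k$, take one occurrence of a pattern, and for each of its vertices $v$ add a small $(k-1)$-robust subgraph of $G-v$. The union of this subgraph and the copies of $U$ is one of the $G_i$.

Define a pattern $P$ on $V(G_1)\times\dots\times V(G_m)$. Two points are separated if they differ in every coordinate, and form an edge if they are adjacent in every coordinate. By projection, $P$ occurs in every graph $G$ as in (ii).

\emph{Step 2: $P$ does not occur in $K_k\vee\Gamma$ when $\Gamma$ is $\cP$-free.} Suppose that $\psi$ is an occurrence. The preimages of the vertices of $K_k$ are intersecting families. In each coordinate, independently, choose a uniformly random isomorphism from $U$ onto one of the copies that tile $[n]$. This gives a random copy of $U$ in $P$, each vertex of which is uniform on $[n]^m$. Since $\Gamma$ has no $K_C$, the vertices of this copy that $\psi$ sends to $\Gamma$ lie in fewer than $C$ of its $q$ parts. So the $k$ families cover at least $99\%$ of $[n]^m$.

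Take $i$, $T$ and $Z$ from Lemma~\ref{lem:intersecting}. The same random choice, made in the coordinates other than $i$, gives a copy of $U$ with at least three quarters of its vertices in $Z$. Thus $Z$ contains a copy of $K_{q/2}(s/2)$. Some $F\in\cP$ occurs in $G_i-T$, by a map $f$, and $F$ also occurs in this copy, by a map $g$. Send $v\in V(F)$ to the point with $i$th coordinate $f(v)$ and other coordinates $g(v)$. This map preserves edges and separated pairs, and its image avoids all $k$ families. Composing with $\psi$, we find that $F$ occurs in $\Gamma$, a contradiction.

\emph{Step 3: the graph $H$.} We use a randomly colored blow-up, as in \cite[Section 2]{LMT}. Let $N$ be large and $u=\lceil3\log_2N\rceil$. By the union bound, $K_{N,N}$ has a red-blue coloring with no monochromatic $K_{u,u}$. Replace each point $\omega$ of $P$ by a set $V_\omega$ of size $N$. Place this colored graph on each edge of $P$, and a blue $K_{N,N}$ on each other separated pair. The result is $H$. It can be computed from $\cP$, and (ii) follows from Step 1.

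Suppose that $\psi$ is a map as in (i). In each $V_\omega$ choose a set $V'_\omega$ of at least $\sqrt N-k$ vertices on which $\psi$ is constant, or is an injection into $\Gamma$. Call $\omega$ \emph{constant} or \emph{injective} accordingly. Let $\omega\omega'$ be an edge of $P$. If both ends are constant, then their values are adjacent, since both colors appear between $V'_\omega$ and $V'_{\omega'}$. If $\omega$ is injective, then $\omega'$ is constant with value in $K_k$. Otherwise each vertex of $V'_{\omega'}$ would have at most $\Delta$ red neighbors in $V'_\omega$, where $\Delta$ is the order of the star in $\cP$, and for large $N$ this would give a blue $K_{u,u}$.

Map each constant $\omega$ to its value. Map each injective $\omega$ to an element of $\psi(V'_\omega)$ that is used for no other point. Edges of $P$ go to edges, and separated pairs go to distinct vertices. This contradicts Step 2.
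\end{proof}

\section{Labeled graphs with a prescribed eigenvalue}\label{sec:labeled}

In this section vertices carry labels. Each label $t$ has an integer \emph{potential} $p(t)$ and a nonnegative integer \emph{valence} $d(t)$, and we write $p(v)$ and $d(v)$ for those of the label of $v$. Patterns are also labeled, and their occurrences must preserve labels. For a labeled graph $\Lambda$, put
\[
\mathcal E(f)=f^TA(\Lambda)f+\sum_vp(v)f(v)^2 .
\]

\begin{proposition}\label{prop:labeled}
There are an integer $K$, a nonempty open interval $I\subseteq(0,K)$, and a set of at most $K$ labels with $|p|,d\le K$, such that for every efficient $\sigma\in I$ there is a finite set $\cR$ of labeled patterns with the following properties.
\begin{enumerate}[(a)]
\item Each vertex of each pattern lies in at most $K$ separated pairs. In an $\cR$-free graph, $\deg v\le d(v)$ for all $v$.
\item In a finite $\cR$-free graph, every real function $f$ satisfies
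\[
\mathcal E(f)+\frac1K\sum_v(d(v)-\deg v)f(v)^2\le\sigma\|f\|^2.
\]
\item Some infinite $\cR$-free graph has finitely supported unit vectors $x\ge0$ with $\|x\|_1\le1.02$ and $\mathcal E(x)$ arbitrarily close to $\sigma$.
\end{enumerate}
For fixed $\sigma$, one can compute from a Turing machine $M$ a set $\cR_M$ satisfying (a), which satisfies (b) and (c) if $M$ runs forever, and has a vector as in (c) with $\sigma<\mathcal E(x)<\sigma+1$ if $M$ halts.
\end{proposition}

The infinite graph will consist of square grids arranged along a comb. The $j$th grid of the spine computes a digit, and the $j$th tooth passes it to a single vertex, where it is realized by pendant leaves. An $\cR$-free graph can change a digit only by leaving some grid incomplete, and we will show that this loses more than it gains.

\subsection{The digits}
Let $\sigma_0=10^4$ and $D=10^{20}$. For $\sigma\in(\sigma_0,\sigma_0+1)$ put
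\[
\theta=\frac1{\sigma+\sigma_0D},\qquad g(y)=\frac4{\sigma-y},
\]
and write $g^j$ for the $j$th iterate of $g$. On $[0,1]$ we have $4/\sigma\le g\le5/\sigma$ and $4/\sigma^2\le g'\le5/\sigma^2$. Let $\bar u,\bar v\in[0,1/2]$ solve $\bar u=g(\bar u)$ and $\bar v=g(\bar u+\bar v)$, and let $\kappa=g'(\bar u)$. Note that $1/(2\sigma)<\theta D<\bar u$. For $0\le y\le\bar u$ we have $(1-\bar u+y)\kappa\le g'(y)\le\kappa$. The chain rule therefore gives
\begin{equation}\label{eq:derivative}
\kappa^j/2\le(g^j)'\le\kappa^j\qquad\text{on }[0,\bar u].
\end{equation}

\begin{lemma}\label{lem:digits}
There is a nonempty open interval $I\subseteq(\sigma_0,\sigma_0+1)$ such that for every efficient $\sigma\in I$ there are integers $0<a_j<D$, computable in time $2^{o(j)}$, and reals $u_j\in[3/\sigma,6/\sigma]$, satisfying
\[
u_1=\sigma-\sigma_0,\qquad u_j=g\big(g^j(\theta a_j)+u_{j+1}\big),\qquad \bar v-u_{j+1}\le\kappa^j/\sigma\qquad(j\ge1).
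\]
\end{lemma}

\begin{proof}
Let $m_j=g(g^j(\theta D/2)+\bar v)$. By \eqref{eq:derivative}, $0\le\bar v-m_{j+1}\le\sigma^{-4}\kappa^j$. The continuous function $\sigma-\sigma_0-m_1$ changes sign on $(\sigma_0,\sigma_0+1)$, so its absolute value is less than $\theta$ on some open interval $I$. We maintain the inequality $|u_j-m_j|\le\theta\kappa^{j-1}$, which implies the stated bounds on $u_j$.

Suppose that it holds for $j$. Since $(g^{-1})'\le\sigma^2$ on $[3/\sigma,6/\sigma]$ and $\kappa\ge\sigma^{-2}$,
\[
|g^{-1}(u_j)-m_{j+1}-g^j(\theta D/2)|\le(\sigma^4\theta+\sigma^{-4})\kappa^j\le\theta D\kappa^j/8.
\]
By \eqref{eq:derivative}, there is a real $a\in[D/4,3D/4]$ with $g^j(\theta a)=g^{-1}(u_j)-m_{j+1}$. Let $a_j$ be an integer within $1$ of $a$, and set $u_{j+1}=g^{-1}(u_j)-g^j(\theta a_j)$. Then $|u_{j+1}-m_{j+1}|\le\theta\kappa^j$, as required.

Given the earlier digits, $a$ is obtained from $\sigma$ by $O(j^2)$ operations arranged in $O(j)$ successive stages, each of which multiplies errors by at most a constant. So $O(j)$ bits of $\sigma$ determine $a$ to within $1/4$. We take $a_j$ to be the nearest integer to the approximation found by a fixed algorithm.
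\end{proof}

\subsection{The graph and its rules}
For $j\ge h\ge0$, let the \emph{sheet} $Q_{j,h}$ be a copy of the grid graph on $\{0,\dots,2^h-1\}^2$. Its vertices are \emph{cells} and its edges are \emph{horizontal}. The sheets $Q_{j,j}$ are \emph{spine sheets}, and the others are \emph{tooth sheets}. The \emph{children} of $Q_{j,h}$ are $Q_{j,h-1}$, if $h\ge1$, and $Q_{j+1,j+1}$, if $h=j$. For each sheet and each of its children, join the cell $(x,y)$ of the larger grid to the cell $(\lfloor x/2\rfloor,\lfloor y/2\rfloor)$ of the smaller by a \emph{vertical} edge. The end in the parent sheet is the \emph{upper} end. The cell of $Q_{0,0}$ is the \emph{root}. For $j\ge1$, the cell of $Q_{j,0}$ is a \emph{tip}, and we attach $a_j$ leaves to it. Call the resulting graph $\Lambda^*$.

The root has potential $\sigma_0$, each other cell has potential equal to minus its degree within its sheet, and each leaf has potential $-\sigma_0D$.

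The edges at a vertex are distinguished by \emph{ports}. A cell has a port for each compass direction in which its sheet continues. For its parent sheet and for each child sheet, it has one port if that sheet is smaller, and four ports indexed by $\{0,1\}^2$ if that sheet is larger. The index is the pair of coordinates of the neighbor modulo $2$. Ports toward the parent are \emph{upward}. A tip has one port for each of its leaves, and a leaf has one port. The valence of a vertex is its number of ports.

The label of a cell of $Q_{j,h}$ records the digit $a_j$, with $a_0=0$, and some computation symbols described below. It also records the cell's \emph{geometric data}: whether it is a spine or tooth cell, which sides of the sheet it lies on, and its coordinates modulo $2$. These determine its potential and its ports. To make ports visible in the labels, give the vertices \emph{names} from a bounded set so that vertices at distance at most two have different names. Each label includes the name of the vertex and a table of the distinct names found at its ports. In an arbitrary labeled graph, an edge $uv$ \emph{uses} the port of $u$ at which the table of $u$ lists the name of $v$. The number of possible labels is an absolute constant. We choose $K$ larger than this number, $D+10$ and $1/\theta$.

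A horizontal edge in the larger of two adjacent sheets forms a triangle or a $4$-cycle with the neighbors of its ends in the smaller sheet. Call these \emph{basic cycles}. The set $\cR$ consists of the violations of three rules.

\begin{enumerate}[(R1)]
\item Each edge uses a port at each end, and no port is used twice. The two ports and the geometric data at the ends of an edge are those of an edge of $\Lambda^*$, for some choice of digits. The ends of a horizontal edge have the same digit, as do the ends of a vertical edge whose lower end is a tooth cell.
\item A walk that uses the same sequence of ports, at both ends of each edge, as a walk once around a basic cycle is closed.
\item A subgraph with the ports and geometric data of $Q_{j,j}$ has digit $a_j$.
\end{enumerate}

Violations of (R1) and (R2) are labeled paths, whose ends are separated when necessary. We enforce (R3) with finitely many patterns by the usual method of drawing computations in tilings \cite{Rob}. Fix a universal one-tape Turing machine. Let $\Pi$ be a program, and let $j_0$ satisfy $2^{j_0}>|\Pi|+1$, such that for $j\ge j_0$ the machine, given $\Pi$ and $j$ in unary on two tracks, halts in fewer than $2^j-1$ steps in a state that names $a_j$. These exist by Lemma~\ref{lem:digits}.

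For $j\ge j_0$ the cells of $Q_{j,j}$ carry two layers of symbols. In the first layer, row $y$ holds $2^j-1-y$ in binary, least significant bit at the west end, together with the carries for adding $1$. So the north row is zero and the south row holds $j$ in unary. In the second layer, row $y$ holds the configuration of the machine after $y$ steps, starting from $\Pi$ and the south row of the first layer. A halting state must agree with the digit of its cell. All of this can be checked by looking at windows of at most $3\times2$ cells and at the first $|\Pi|+1$ cells of the south row. We forbid each violation at a spine cell that lies on an east--west path of $2^{j_0}$ cells. For $1\le j<j_0$, we simply forbid $Q_{j,j}$ with an incorrect digit. In all these patterns only the edges are separated.

Part (a) of Proposition~\ref{prop:labeled} is now clear, and $\Lambda^*$ is $\cR$-free. For (c), put $u(Q_{j,j})=u_j$ for $j\ge1$, and $u(Q_{j,h})=g^{h+1}(\theta a_j)$ for $h<j$. Every sheet $Q$ other than the root satisfies
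\begin{equation}\label{eq:balance}
\frac4{u(Q)}+\sum_{Q'\text{ a child of }Q}u(Q')+\theta\cdot(\text{number of leaves at }Q)=\sigma .
\end{equation}
Define $x$, constant on each sheet, as follows. It is $1$ at the root. It is multiplied by $u(Q')/4$ on passing to a spine child $Q'$, by $u(Q')$ on passing to a tooth child $Q'$, and by $\theta$ on passing to a leaf. By \eqref{eq:balance} and $\sigma_0+u_1=\sigma$, we have $(A(\Lambda^*)x)_v+p(v)x_v=\sigma x_v$ for all $v$. The total mass of the children and leaves of a sheet is at most $12/\sigma$ times its own mass. So $\|x\|_1<1.01$, while $\|x\|\ge1$. Truncating and normalizing $x$ proves (c).

To define $\cR_M$, replace $a_j$ by $a_j+1$ if $M$ halts at step $j$, and leave the other digits unchanged. For fixed $\sigma$, a program for the new digits and a suitable $j_0$ can be computed from $M$. If $M$ runs forever, the digits are the same as before. If $M$ halts, then $\Lambda^*$ gains one leaf. Giving this leaf a small positive value $\delta$ changes $\mathcal E(x)-\sigma\|x\|^2$ from $0$ to $2\delta x_{\rm tip}-\delta^2/\theta>0$. Truncation then gives the required vector.

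\subsection{The upper bound}
It remains to prove (b), where the digits are those of Lemma~\ref{lem:digits}. Let $\Lambda$ be a finite $\cR$-free graph. A \emph{copy} of a sheet is a subgraph of $\Lambda$ with the same ports, geometric data and digit. A \emph{defect} is a cell with an unused horizontal or upward port. A \emph{hook} is a horizontal walk that goes straight east or west and then straight north or south, where either leg may be empty. For a cell $y$, let $\ell(y)$ be the least number of vertices in a hook from $y$ to a defect, or $\infty$ if there is none.

\begin{lemma}\label{lem:rigid}
Let $X$ be a copy of a sheet $Q$, and let $Q'$ be a child of $Q$ with side length $2^h$. Suppose that $y$ is joined to $X$ through a port that in $\Lambda^*$ leads to $Q'$. If $\ell(y)>2^{h+1}$, then $y$ lies in a copy of $Q'$ that is attached to $X$ as in $\Lambda^*$.
\end{lemma}

\begin{proof}
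Say that a cell of $\Lambda$ \emph{represents} a cell $c$ of $Q'$ if its upward edges go to $X$ exactly as those of $c$ go to $Q$, with the same ports. By (R1), a representative is unique, lies on the same sides as $c$, and so has the same horizontal ports.

The cell $y$ is not a defect, and it represents some cell of $Q'$. This is immediate if $Q'$ is a spine sheet. If $Q'$ is a tooth sheet, then (R2) for triangles places all four upward neighbors of $y$ in the correct $2\times2$ square of $X$.

Suppose that $y'$ represents $c'$, and that $y''$ is a horizontal neighbor of $y'$ which is not a defect. Let $c''$ be the neighbor of $c'$ in the same direction, and take a basic cycle between $Q$ and $Q'$ through $c'c''$. Start in $X$ at the vertex corresponding to the upper neighbor of $c''$ on this cycle. Follow the cycle through $y'$ and $y''$, and leave $y''$ by the prescribed upward port. By (R1) this walk uses the ports of the cycle, so by (R2) it is closed. Using triangles again in the tooth case, we see that $y''$ represents $c''$.

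Any two cells of $Q'$ are joined by a hook with fewer than $2^{h+1}$ vertices. Hence every cell of $Q'$ has a representative that is not a defect. Now take adjacent cells $c',c''$ and walk around the same basic cycle starting from the representative of $c''$, finishing with the horizontal edge at the representative of $c'$. By (R2), the two representatives are adjacent. So the representatives form a grid attached correctly to $X$. The coordinates modulo $2$ are correct by (R1), and the digit is correct by (R1) and (R3).
\end{proof}

Each root of $\Lambda$ is a \emph{genuine} copy of $Q_{0,0}$. Inductively, a copy of a child sheet is genuine if it is attached, as in $\Lambda^*$, to a genuine copy of its parent. A cell in a genuine copy of $Q$ determines $Q$, as we see by following upward edges to a root.

Assign a number $u$ to each vertical edge. If its upper end lies in a genuine copy and its port there leads to the child $Q'$, let $u=u(Q')$. Otherwise use the \emph{default} value, which is $\bar v$ if the lower end is a spine cell and $\bar u$ if it is a tooth cell. If $Q'$ has side length $2^h$, then \eqref{eq:derivative}, \eqref{eq:balance} and Lemma~\ref{lem:digits} give
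\begin{equation}\label{eq:mismatch}
\frac4{u(Q')}-\frac4{u_{\rm default}}\le\kappa^h\Big(\bar u+\frac1\sigma\Big)\le10\sigma^{-h-1}\le\frac{32^{-h-1}}{16}.
\end{equation}

Now let each edge charge its two ends reciprocal amounts:
\begin{itemize}
\item a horizontal edge charges $1$ to each end;
\item a vertical edge charges its upper and lower ends $u/4$ and $4/u$ if the lower end is a spine cell, and $u$ and $1/u$ if it is a tooth cell;
\item an edge to a leaf charges the tip $\theta$ and the leaf $1/\theta$.
\end{itemize}
An unused port is charged $1/K$, which is less than it would be charged if it were used. The \emph{load} $\tau(v)$ is $p(v)$ plus all the charges at $v$. We use $2ab\le wa^2+b^2/w$ on the edges that are not horizontal, and $2ab=a^2+b^2-(a-b)^2$ on those that are. The left side of (b) is then at most
\begin{equation}\label{eq:load}
\sum_v\tau(v)f(v)^2-\sum_{vv'\text{ horizontal}}(f(v)-f(v'))^2 .
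\end{equation}

Leaves have load at most $\sigma$. So do cells in genuine copies, by \eqref{eq:balance} and $\sigma_0+u_1=\sigma$. Let $y$ be any other cell. If all its vertical edges had default values, its load would be at most $\sigma$, since $4/\bar u+\bar u=4/\bar v+\bar u+\bar v=\sigma$ and $\theta D<\bar u$. If $y$ is a defect, this bound improves by $1/2$, because a used horizontal or upward port is charged at least $1$. Only upward edges of $y$ can have other values. For each such edge, Lemma~\ref{lem:rigid} gives $\ell(y)\le2^{h+1}$, with $h$ as in \eqref{eq:mismatch}. A spine cell has one upward edge, charging $4/u$, and a tooth cell has at most four, each charging $1/u$. Hence every cell $y$ satisfies
\begin{equation}\label{eq:loadbound}
\tau(y)\le\sigma+\frac1{16\,\ell(y)^5}-\frac12\cdot1_{\{y\text{ is a defect}\}} .
\end{equation}

For each $y$ with $\ell(y)<\infty$, fix a shortest hook from $y$ to a defect $z$. By Cauchy--Schwarz,
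\[
f(y)^2\le\ell(y)\Big(f(z)^2+\sum_{vv'\text{ on the hook}}(f(v)-f(v'))^2\Big).
\]
A hook with $\ell$ vertices has one of at most $4\ell$ shapes. Since no port is used twice, a hook is determined by its shape and its last vertex, or by its shape, one of its edges and the position of that edge. So a given defect or edge appears in these inequalities for at most $4\ell^2$ cells with $\ell(y)=\ell$. As $\sum_\ell4/\ell^2<8$, we obtain
\[
\sum_y\frac{f(y)^2}{\ell(y)^5}\le8\Big(\sum_{z\text{ a defect}}f(z)^2+\sum_{vv'\text{ horizontal}}(f(v)-f(v'))^2\Big).
\]
Together with \eqref{eq:loadbound}, this shows that \eqref{eq:load} is at most $\sigma\|f\|^2$. The proof of Proposition~\ref{prop:labeled} is complete. \qed

\section{Removing the labels}\label{sec:unlabeled}

We now prove Lemma~\ref{lem:spectral}. Each labeled vertex is replaced by a dense block, whose label can be read from triangle counts even if the block is slightly damaged. Implicit constants in this section depend only on $K$, and $C$ is sufficiently large in terms of $K$.

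\subsection{Blocks}
Number the labels by integers $t\in[K]$, and let $\nu=4K$. In $\mathbb F_2^\nu$, let
\[
S_t=\{e_1,\dots,e_{\nu-t}\}\cup\{e_1+e_2,\ e_3+e_4,\ \dots,\ e_{2t-1}+e_{2t}\}.
\]
The Cayley graph of $S_t$ is $\nu$-regular, and each of its neighborhoods spans $3t$ edges. Its complement $Z_t$ is therefore regular of degree $a=2^\nu-1-\nu$, and each neighborhood in $Z_t$ spans $c_0-3t$ edges, where $c_0$ does not depend on $t$. Let $Z'_t$ be the Cayley graph of some $K+p(t)$ elements of $S_t$.

Let $Y$ be a graph on $[m]$ with maximum degree at most $2a$, and let $J$ be the $m\times m$ all-ones matrix. Let $r-K$ be the largest eigenvalue of $aJ+A(Y)$, with positive eigenvector $\xi$. Then $r=am+O(1)$, and the eigenvalue equation shows that all ratios of entries of $\xi$ are $1+O(1/m)$. So adding an edge to $Y$ changes $r$ by $O(1/m)$. As $Y$ grows from the empty graph to a $2a$-regular graph, $r$ increases from $am+K$ to $a(m+2)+K$. For every large $\rho$ we can thus choose $m$ and $Y$ so that $\sigma=\rho-r\in I$. Since $r$ is algebraic, $\sigma$ is efficient. Let $\cR$ be the set, or the set $\cR_M$, given by Proposition~\ref{prop:labeled}.

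The \emph{block} with label $t$ is the graph on $\mathbb F_2^\nu\times[m]$ with adjacency matrix
\[
A(Z_t)\otimes J+\mathrm{Id}\otimes A(Y)+A(Z'_t)\otimes\mathrm{Id}.
\]
It has $b=2^\nu m\le1.02r$ vertices, and $\mathbf 1\otimes\xi$ is an eigenvector with eigenvalue $r+p(t)$. A \emph{model} is obtained from a finite $\cR$-free labeled graph by replacing each vertex with its block and each edge with the identity matching between two blocks. Models have maximum degree $r+O(1)$ and chromatic number at most $q_0=2^\nu(2a+K+1)$. A vertex in a block with label $t$ has at most $d(t)$ neighbors outside it, and at most one in each other block.

Let $L$ be $\lceil C\rho\rceil$ times the largest order of a member of $\cR$. Define $\cP$ to be the set of all patterns on at most $L$ vertices that occur in $K_C(\lceil C\rho\rceil)$ but in no model. Only models with at most $L$ blocks need to be examined, so $\cP$ can be computed from $\cR$. It contains $K_{q_0+1}$ and the star with $\lceil2r\rceil$ leaves, so Lemma~\ref{lem:spectral}(a) holds.

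Let $x$ be a vector from Proposition~\ref{prop:labeled}(c), and take the model built on its support. The normalization of $x\otimes\mathbf 1\otimes\xi$ has value $r+\mathcal E(x)$, and its squared $\ell_1$-norm is at most $1.02^2b<3\rho/2$. With isolated vertices added, this model is a subgraph of a larger model, and so is $\cP$-free. This supplies all the witnesses in Lemma~\ref{lem:spectral}, including the one for a halting machine.

\subsection{Recovering the labeled graph}
To prove Lemma~\ref{lem:spectral}(b), let $\Gamma$ be $\cP$-free and assume Proposition~\ref{prop:labeled}(b). Every subgraph of $\Gamma$ on at most $C\rho$ vertices is $q_0$-colorable, since otherwise it would have a subgraph of chromatic number $q_0+1$, which belongs to $\cP$. By the definition of $\cP$, it therefore embeds in a model. Balls of radius $5$ in models have at most $b(K+1)^5$ vertices. Considering breadth-first search trees, we see that the same is true in $\Gamma$. So every ball of radius $5$ in $\Gamma$ embeds in a model, and $\Gamma$ has maximum degree at most $r+O(1)$.

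Call a vertex \emph{heavy} if its degree is at least $r-\sqrt r$, and \emph{light} otherwise. A heavy vertex with at most $r^{3/4}$ light neighbors is \emph{strong}. All other vertices are \emph{weak}. In an embedding that includes all the edges at a heavy vertex, only $O(\sqrt r)$ edges at its image are missed. This has two consequences.

First, suppose that the ball of radius $2$ about a strong vertex $v$ is embedded, with $v$ in a block with label $t$. Then $N(v)$ spans $(c_0-3t)m^2+O(r^{7/4})$ edges of $\Gamma$. So $t$ depends only on $v$, and we call it the label of $v$.

Second, suppose that all edges at two strong vertices are embedded. If the two lie in the same block, they have at least $2(r-\sqrt r-K)-b>0.9r$ common neighbors. If not, they have at most $2K$. It follows that having at least $r/2$ common neighbors is an equivalence relation on strong vertices. Call its classes \emph{clusters}. In such embeddings, two strong vertices lie in the same block exactly when they lie in the same cluster. A cluster has diameter at most $2$ in $\Gamma$, and its vertices share a label. Let $\Lambda$ be the labeled graph on the clusters in which two distinct clusters are adjacent if $\Gamma$ has an edge between them.

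\begin{lemma}
The graph $\Lambda$ is $\cR$-free.
\end{lemma}

\begin{proof}
Suppose that $F\in\cR$ occurs in $\Lambda$, with $i\in V(F)$ mapped to the cluster $X_i$. Form an unlabeled pattern $\widehat F$ as follows. For each $i$, take a separate copy of the subgraph of $\Gamma$ induced on the vertices within distance $2$ of $X_i$, with all its pairs separated. For each edge $ii'$ of $F$, add a copy of one edge of $\Gamma$ between $X_i$ and $X_{i'}$. For each separated pair $ii'$, separate all pairs between the two copies that come from distinct vertices of $\Gamma$.

The pattern $\widehat F$ occurs in $\Gamma$ and has at most $L$ vertices. Its edges form a $q_0(K+1)$-colorable graph, and each vertex lies in fewer than $C\rho$ separated pairs. As $\widehat F\notin\cP$, it must occur in a model. There the copy of $X_i$ lies in one block, which has the label of $i$.

If $ii'$ is separated, take $v\in X_i$ and $v'\in X_{i'}$. The copies of $N(v)$ and $N(v')\setminus N(v)$ are mapped to at least $2(r-\sqrt r)-r/2>b+2K$ distinct vertices. So the blocks of $i$ and $i'$ are different. If $ii'$ is an edge, they are also adjacent. Thus $F$ occurs in the $\cR$-free graph underlying the model, a contradiction.
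\end{proof}

By Proposition~\ref{prop:labeled}(b) and the Perron--Frobenius theorem, there is a positive function $f$ on the clusters with
\begin{equation}\label{eq:super}
\sum_{X'\sim X}\frac{f(X')}{f(X)}+\frac{d(X)-\deg X}{K}\le\sigma-p(X)\qquad\text{for every }X .
\end{equation}
In particular, $f(X')/f(X)\ge1/(2K)$ for adjacent clusters.

We again let each edge, now of $\Gamma$, charge its ends reciprocal amounts. If every vertex is charged at most $\rho$ in total, then the inequality $2yy'\le wy^2+y'^2/w$ shows that $\Gamma$ has spectral radius at most $\rho$.

For each cluster $X$, fix an embedding of the ball of radius $5$ about one of its vertices. An edge $vu$ with $v\in X$ is \emph{inner} if $u$ is embedded in the block of $X$, and \emph{outer} otherwise. When $u$ is strong, the edge is inner exactly when $u\in X$. The charges are as follows.
\begin{itemize}
\item An inner edge $vu$ charges $v$ the ratio of the entries of $\mathbf 1\otimes\xi$ at the images of $u$ and $v$.
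\item An outer edge $vu$ charges $v$ the amount $f(X')/f(X)$ if $u$ lies in a cluster $X'$, and $1/(2K)$ if $u$ is weak.
\item An edge between two weak vertices charges its heavy end $1-1/(3\sqrt r)$ if exactly one end is heavy, and otherwise charges $1$ to each end.
\end{itemize}
These prescriptions are consistent with reciprocity when both ends are strong.

A vertex $v\in X$ is charged at most $r+p(X)$ by its inner edges. It has at most $d(X)$ outer edges, at most one of which goes to any given cluster. By \eqref{eq:super} and the bound following it, these charge at most $\sigma-p(X)$. The total is at most $r+\sigma=\rho$.

A weak vertex is adjacent to at most $K+1$ clusters, as we see by embedding a ball about it. It meets at most one outer edge from each of them, and each inner edge charges it $1+O(1/r)$. So the edges to strong vertices charge it at most their number plus $O(1)$. A light vertex is therefore charged at most
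\[
(r-\sqrt r)\Big(1+\frac1{2\sqrt r}\Big)+O(1)<r,
\]
and a heavy weak vertex at most $r+O(1)-r^{3/4}/(3\sqrt r)<r$. This proves Lemma~\ref{lem:spectral}(b), and completes the proofs of Theorems \ref{thm:universal}, \ref{thm:undecidable} and \ref{thm:balanced}. \qed

\section{Discussion}
M\"uyesser and Tait \cite{MT} asked when extremal balanced graphs are blow-ups of Ramsey graphs. In general they need not be blow-ups of any fixed graph. For rational $\ep$, the best density obtainable from a fixed finite template is the maximum of a semialgebraic function defined over $\mathbb Q$, and so it is algebraic. When $\rho$ is transcendental, the family in Theorem~\ref{thm:balanced} therefore has no asymptotically extremal sequence of this form. The same holds for $\mex(H)$ when $\alpha$ is transcendental.

Some computability assumption in Theorem~\ref{thm:universal} is necessary. Consider the pairs on $n$ vertices that admit no color-preserving homomorphism from $H$. Sampling and blowing up show that the best density among them is within $O(n^{-1/2})$ of $\mex(H)$. Thus $\mex(H)$ can always be approximated to any precision, and it is exact comparison that is undecidable. We do not know precisely which computable numbers occur.

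Our constant $c$ is extremely close to $1$, and our graphs have very large, though bounded, chromatic number. It would be interesting to know whether $\mex(H)$ is algebraic and can be determined exactly when $\chi(H)\le3$. Our results say nothing about the conjectures on cliques in \cite{DM,MT}.

Finally, Theorem~\ref{thm:balanced} uses a family, whereas Theorem~\ref{thm:universal} uses one graph. The construction in Section~\ref{sec:one} needs red and blue edges to overlap, so it does not transfer. We leave open whether $\ex(\ep,\cF)$ can be transcendental when $\cF$ consists of one bicolored graph and its color reversal.

\begin{thebibliography}{99}
\bibitem{ADFS} N. Alon, I. Dinur, E. Friedgut and B. Sudakov, Graph products, Fourier analysis and spectral techniques, \emph{Geom. Funct. Anal.} 14 (2004).
\bibitem{BES} W. G. Brown, P. Erd\H{o}s and M. Simonovits, Algorithmic solution of extremal digraph problems, \emph{Trans. Amer. Math. Soc.} 292 (1985).
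\bibitem{CLLL} N. Chen, A. Lamaison, H. Li and H. Liu, Colored Tur\'an densities and finite directed templates, arXiv:2610.17992.
\bibitem{CMM} C. Cox, R. R. Martin and D. McGinnis, Accumulation points of the edit distance function, \emph{Discrete Math.} 345 (2022).
\bibitem{DM} A. Diwan and D. Mubayi, Tur\'an's theorem with colors, preprint, 2007.
\bibitem{ESi} P. Erd\H{o}s and M. Simonovits, A limit theorem in graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem{ESt} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946).
\bibitem{GH} M. Ghandehari and H. Hatami, Fourier analysis and large independent sets in powers of complete graphs, \emph{J. Combin. Theory Ser. B} 98 (2008).
\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974).
\bibitem{HN} H. Hatami and S. Norin, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} 24 (2011).
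\bibitem{HM} M. Hochman and T. Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, \emph{Ann. of Math.} 171 (2010).
\bibitem{LMT} A. Lamaison, A. M\"uyesser and M. Tait, On a colored Tur\'an problem of Diwan and Mubayi, arXiv:2010.02953.
\bibitem{LL} H. Li and X. Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.
\bibitem{LP} X. Liu and O. Pikhurko, Intervals of hypergraph Tur\'an densities, arXiv:2605.25914.
\bibitem{MY} N. Mani and E. Yu, Tur\'an problems for mixed graphs, \emph{J. Combin. Theory Ser. B} (2024).
\bibitem{MaT} E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Springer, 2010.
\bibitem{MT} A. M\"uyesser and M. Tait, Tur\'an and Ramsey-type results for unavoidable subgraphs, arXiv:2004.07147.
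\bibitem{Rob} R. M. Robinson, Undecidability and nonperiodicity for tilings of the plane, \emph{Invent. Math.} 12 (1971).
\bibitem{RS} V. R\"odl and A. Sidorenko, On the jumping constant conjecture for multigraphs, \emph{J. Combin. Theory Ser. A} 69 (1995).
\bibitem{Sh} J. B. Shearer, On the distribution of the maximum eigenvalue of graphs, \emph{Linear Algebra Appl.} 114/115 (1989).
\bibitem{mixed} Single forbidden mixed graphs whose Tur\'an density coefficients have prescribed algebraic degree, preprint, arXiv:2612.47663.
\end{thebibliography}

\end{document}
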